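\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Circular coloring of subcubic signed graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Pentagon problem of Ne\v{s}et\v{r}il asks whether cubic graphs of sufficiently large girth have circular chromatic number at most $\frac52$. Brooks' theorem gives the bound $3$, and a weaker form of the problem asks whether large girth gives any constant bound smaller than $3$.

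We answer the weaker question in the affirmative, for signed graphs as well as for graphs. For each $\Delta\geq3$, we prove that every signed graph of maximum degree at most $\Delta$ and girth at least $1200$ has circular chromatic number at most $\Delta-\frac{1}{32}(\Delta-1)^{-14}$. For subcubic graphs this is $3-2^{-19}$.

As an application, we show that for every large $k$, replacing the edges of a subcubic graph of girth at least $1200$ with negative paths of length $k$ yields a signed graph which maps to the negative cycle of length $3k+2$. The same statement for $k=1$, with large enough girth, would be the solution of the Pentagon problem.
\end{abstract}

\section{Introduction}

Given a real number $r\geq2$, a \emph{circular $r$-coloring} of a graph places its vertices on a circle of circumference $r$ so that adjacent vertices are at distance at least $1$. The infimum of the values of $r$ for which a graph $G$ has such a coloring is its \emph{circular chromatic number} $\chi_c(G)$. This parameter refines the chromatic number, and it also describes homomorphisms to odd cycles: $G$ maps to $C_{2k+1}$ exactly when $\chi_c(G)\leq2+\frac1k$.

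By Brooks' theorem, triangle-free subcubic graphs are $3$-colorable. Ne\v{s}et\v{r}il~\cite{Ne99} asked whether cubic graphs of sufficiently large girth even map to $C_5$. This is known as the \emph{Pentagon problem}. The answer is negative if $C_5$ is replaced with $C_{11}$ \cite{KNS01}, with $C_9$ \cite{WW01}, or with $C_7$ \cite{Ha05}. Positive results have been obtained for related parameters. DeVos and \v{S}\'amal~\cite{DS11} mapped subcubic graphs of girth at least $17$ to the Clebsch graph, and Hatami and Zhu~\cite{HZ09} bounded the fractional chromatic number of triangle-free subcubic graphs away from $3$. Neither result gives a bound below $3$ on $\chi_c$. As far as we know, the following weak form of the Pentagon problem has remained open (we refer to \cite{HZ09,Zh06} for background):
\begin{quote}
\emph{Are there a real number $r<3$ and an integer $g$ such that every cubic graph of girth at least $g$ has a circular $r$-coloring?}
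\end{quote}

A standard approach to coloring sparse graphs is to bound the density of critical graphs. This is done for $C_5$ in \cite{DP17}, for $C_7$ in \cite{PS19}, and for the negative $4$-cycle in \cite{NPW21}. For circular coloring of signed graphs, it is proved in \cite{BHNSW23} that $3$-critical signed graphs on $n$ vertices have at least $\frac{3n-1}{2}$ edges, and $\frac{10}{3}$-critical signed graphs are studied in \cite{NZ25} in connection with Brooks' theorem. However, the Petersen graph is cubic and has circular chromatic number $3$. Thus no condition on density alone can answer the question above.

In this work we answer the question in the affirmative, with $r=3-2^{-19}$ and $g=1200$. The proof applies to signed graphs and to every maximum degree. The Pentagon problem itself remains open.

Our proof resembles the way Naserasr, Pham and Wang~\cite{NPW21} treat homomorphisms to the negative $4$-cycle. Using a duality theorem of \cite{CNS20}, they divide the problem in two. The hard part is the choice of a switching. The easy part is to check that the resulting signature avoids a certain path. For circular coloring the counterpart of the signature is a real function on the arcs, which we call a lift, and the paths to be avoided are long directed paths on which this function is close to its maximum. We start from a lift of minimum energy, show that these paths are then pairwise disjoint, and break all of them at once.

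Two ideas are borrowed. Energy minimization comes from the work of Jafari~\cite{Ja26} on circular flows, which builds on a lattice method of Alon, Buci\'c and Davies~\cite{ABD26}; our presentation is closest to that of Naserasr~\cite{Na26}. That argument bounds one edge at a time, and in our setting it stops at the value $3$. Breaking long paths by means of an independent transversal is also a known idea, see \cite{Al88,HST03}. What we add are inequalities for two and three edges at a time. They show that breaking one path can interfere with breaking at most two others.

Section~\ref{sec:prelim} gives the terminology and the description of circular colorings by lifts. In Section~\ref{sec:energy} we state the main theorem and study lifts of minimum energy. In Section~\ref{sec:construction} we construct the coloring. In Section~\ref{sec:cycles} we apply the result to homomorphisms to cycles and raise some questions.

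\section{Signed graphs and circular colorings}\label{sec:prelim}

Graphs are simple and, except for one tree in Section~\ref{sec:energy}, finite. A \emph{signed graph} $(G,\sigma)$ is a graph $G$ with a sign $\sigma(e)\in\{+,-\}$ on each edge. Its girth and its maximum degree are those of $G$. Following \cite{NWZ21}, a \emph{circular $r$-coloring} of $(G,\sigma)$ is a mapping $\phi:V(G)\to\R/r\Z$ such that, for each edge $uv$,
\begin{itemize}
\item if $uv$ is positive, then $\phi(v)$ is at distance at least $1$ from $\phi(u)$;
\item if $uv$ is negative, then $\phi(v)$ is at distance at least $1$ from $\phi(u)+\frac r2$.
\end{itemize}
The infimum of such $r$ is denoted by $\chi_c(G,\sigma)$. Writing $(G,+)$ for the signed graph with all edges positive, we have $\chi_c(G,+)=\chi_c(G)$. By scaling, a circular $r$-coloring gives a circular $r'$-coloring for every $r'\geq r$.

It will be enough to consider regular graphs.

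\begin{observation}\label{obs:regular}
Every graph $G$ of maximum degree at most $\Delta$ and girth at least $g$ is a subgraph of a $\Delta$-regular graph of girth at least $g$.
\end{observation}

\begin{proof}
Let $m=\sum_v(\Delta-d_G(v))$ and let $H$ be an $m$-regular graph of girth at least $g$, which exists by \cite{ES63}. Replace each vertex of $H$ with a copy of $G$, and distribute its $m$ edges so that each vertex $v$ of the copy receives $\Delta-d_G(v)$ of them. A cycle which is not contained in one copy uses the edges of a closed trail of $H$, and so has length at least $g$.
\end{proof}

\subsection{Lifts}

Each edge $uv$ gives two \emph{arcs}, $uv$ and $vu$. The reverse of an arc $a$ is denoted by $\bar a$. A \emph{directed path} or \emph{directed cycle} is a path or cycle of $G$ traversed in one direction, and we view it as a sequence of arcs. For a function $f$ on the arcs and such a sequence $W$, we write $f(W)$ for the sum of $f$ over $W$.

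The function $f$ is \emph{antisymmetric} if $f(\bar a)=-f(a)$ for every arc $a$. For an arc $a$, let $\one_a$ be the function with value $1$ on $a$, value $-1$ on $\bar a$ and value $0$ elsewhere. For $\psi:V(G)\to\R$, let $\nabla\psi(uv)=\psi(v)-\psi(u)$.

Fix a real number $N>0$. A \emph{lift} of $(G,\sigma)$ is an antisymmetric real function $f$ for which there is a mapping $\phi:V(G)\to\R/N\Z$ satisfying
\[
f(uv)\equiv
\begin{cases}
\phi(v)-\phi(u)+\frac N2 \pmod N&\text{if $uv$ is positive,}\\
\phi(v)-\phi(u) \pmod N&\text{if $uv$ is negative.}
\end{cases}
\]
If $f$ is a lift, then so are $f+\nabla\psi$ and $f\pm N\one_a$. The second operation plays the role of switching: once we have decided where to apply it, the best choice of $\psi$ is governed by the following standard duality (compare \cite{GTZ98}).

\begin{lemma}\label{lem:duality}
Let $0\leq t<\frac N2$. If $(G,\sigma)$ has a lift $f$ such that $f(C)\leq t|C|$ for every directed cycle $C$, then
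\[
\chi_c(G,\sigma)\leq\frac{N}{N/2-t}.
\]
\end{lemma}

\begin{proof}
Give each arc $a$ the weight $t-f(a)$. Directed cycles have nonnegative weight, and so does each pair $a,\bar a$. Thus we may define $\psi(v)$ to be the minimum weight of a directed walk ending at $v$. For each arc $uv$ we have $\psi(v)\leq\psi(u)+t-f(uv)$. Hence the lift $f+\nabla\psi$ is at most $t$ on every arc and, being antisymmetric, takes its values in $[-t,t]$.

Let $\phi$ be a mapping associated with this lift. Then $\phi(v)$ is at distance at least $\frac N2-t$ from $\phi(u)$ if $uv$ is positive, and from $\phi(u)+\frac N2$ if $uv$ is negative. Dividing by $\frac N2-t$ gives the coloring.
\end{proof}

\subsection{Aligned and opposed arcs}

Two arcs $a$ and $b$ are \emph{aligned at distance $d$}, where $d\geq1$, if they are, in some order, the first and the last arc of a directed path with $d+1$ arcs. They are \emph{opposed at distance $d$} if $a$ and $\bar b$ are aligned at distance $d$. For example, two arcs leaving the same vertex are opposed at distance $1$, and so are two arcs entering the same vertex. Both relations are preserved when the two arcs are reversed.

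We use these notions only in trees, or for distances much smaller than half of the girth. The path in question is then unique, and we denote the distance by $d(a,b)$.

\section{Lifts of minimum energy}\label{sec:energy}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Delta\geq3$. If $(G,\sigma)$ is a signed graph of maximum degree at most $\Delta$ and girth at least $1200$, then
\[
\chi_c(G,\sigma)\leq\Delta-\frac{1}{32(\Delta-1)^{14}}.
\]
\end{theorem}

In this section and the next, $(G,\sigma)$ is a $\Delta$-regular signed graph of girth at least $1200$. By Observation~\ref{obs:regular}, it suffices to prove the theorem in this case. We set
\[
q=\Delta-1,\qquad p(d)=2q^{-d},\qquad \kappa=\sum_{d\geq1}p(d)=\frac{2}{q-1},
\]
\[
N=2+2\kappa=\Delta\kappa,\qquad \delta=q^{-14},\qquad \eps=\frac{\delta}{32}.
\]
Note that $\kappa\leq2$. In the cubic case $q=2$, $\kappa=2$ and $N=6$. With this choice of $N$, the value $t=1$ in Lemma~\ref{lem:duality} corresponds to the bound $\Delta$. Our goal is to reach a value of $t$ slightly smaller than $1$.

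For antisymmetric functions $f$ and $h$, let $\langle f,h\rangle=\sum f(a)h(a)$, where the sum is taken over one arc of each edge. The \emph{energy} of $f$ is $\|f\|^2=\langle f,f\rangle$. The least energy of a lift associated with a given $\phi$ is a continuous function of $\phi$, and $(\R/N\Z)^{V(G)}$ is compact. So there is a lift of minimum energy, and from now on $f$ denotes such a lift. Since $f+x\nabla\psi$ is a lift for every real $x$, we have
\begin{equation}\label{eq:harmonic}
\langle f,\nabla\psi\rangle=0\qquad\text{for every }\psi:V(G)\to\R.
\end{equation}

The \emph{slack} of an arc $a$ is
\[
s(a)=1+\frac\eps4-f(a).
\]
Observe that $s(a)+s(\bar a)\geq2$. The next lemma contains all the other information about $f$ that we need.

\begin{lemma}\label{lem:slack}
Let $A$ be a set of one, two or three arcs, any two of which are opposed at distance at most $14$. Then
\[
\sum_{a\in A}s(a)\ \geq\sum_{\{a,b\}\subseteq A}p\bigl(d(a,b)\bigr),
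\]
where the second sum is over unordered pairs of distinct arcs. In particular, every arc has nonnegative slack.
\end{lemma}

\begin{proof}
The ball of radius $50$ around the tail of an arc of $A$ induces a tree. We identify it with a ball of the infinite $\Delta$-regular tree $T$, and we first compute in $T$.

For an arc $a$ of $T$, let $h_a$ be the antisymmetric function with $h_a(a)=2$ and $h_a(b)=p(d)$ whenever $b$ is aligned with $a$ at distance $d$. There are $2q^d$ such arcs $b$, so $h_a$ has finite energy. The values of $h_a$ on the arcs leaving any vertex sum to $0$. Hence $\langle h_a,\nabla\psi\rangle=0$ for every finitely supported $\psi$.

For an integer $R\geq1$, define $\psi_a^R$ as follows. A vertex at distance $j<R$ from the nearer end of $a$ gets the value $\sum_{d>j}p(d)$ if that end is the tail of $a$, and the opposite value if it is the head. All other vertices get the value $0$. Put
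\[
h_a^R=N\one_a+\nabla\psi_a^R.
\]
Then $h_a^R(a)=N-2\kappa=2$. On an arc aligned with $a$ at distance $d$, the value of $h_a^R$ is $p(d)$ if $d<R$, it is $p(R)\frac{q}{q-1}$ if $d=R$, and it is $0$ if $d>R$. Therefore
\begin{equation}\label{eq:error}
\|h_a^R-h_a\|^2=2q^R\,\frac{p(R)^2}{(q-1)^2}+\sum_{d>R}2q^d\,p(d)^2=\frac{8q^{1-R}}{(q-1)^2}\leq 8q^{1-R}.
\end{equation}
For any arcs $a,b$ we have $\langle h_a,h_b^R\rangle=Nh_a(b)$. Letting $R$ tend to infinity gives $\langle h_a,h_b\rangle=Nh_a(b)$, and consequently $\langle h_a,h_b^R-h_b\rangle=0$.

Now let $k=|A|$, let $P$ be the right side of the inequality to be proved, and let $h=\sum_{a\in A}h_a^{25}$. For distinct $a,b\in A$ we have $h_a(b)=-p(d(a,b))$. By the orthogonality just observed and by \eqref{eq:error},
\[
\|h\|^2=\Bigl\|\sum_{a\in A}h_a\Bigr\|^2+\Bigl\|\sum_{a\in A}(h_a^{25}-h_a)\Bigr\|^2\leq 2N(k-P)+8k^2q^{-24}.
\]

The functions $h$ and $\psi_a^{25}$ are supported in the interior of our ball, so we may regard them as functions on $G$. Then $f-h$ is a lift, and the minimality of $f$ gives $2\langle f,h\rangle\leq\|h\|^2$. By \eqref{eq:harmonic}, $\langle f,h\rangle=N\sum_{a\in A}f(a)$. As $N>2$ and $k\leq3$, we obtain
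\[
\sum_{a\in A}f(a)\leq k-P+6kq^{-24}\leq k-P+k\,\frac\eps4,
\]
where the last step uses $6q^{-10}\leq\frac1{128}$. This is the required inequality.
\end{proof}

\subsection{Heavy arcs and links}

An arc is \emph{heavy} if its slack is less than $\delta$. The reverse of a heavy arc has slack more than $2-\delta$. Since $p(14)=2\delta$, Lemma~\ref{lem:slack} gives the following.

\begin{observation}\label{obs:heavy}
Let $e$ be a heavy arc and let $a$ be opposed to $e$ at distance $d\leq14$. Then $s(a)>p(d)-\delta$, and $a$ is not heavy.
\end{observation}

In particular, each vertex is entered by at most one heavy arc and is left by at most one. Thus the heavy arcs form vertex-disjoint directed paths and directed cycles.

We will break the long ones by replacing $f$ with $f-N\one_e$ for some heavy arcs $e$. This helps every directed cycle through $e$, but it harms every directed cycle through $\bar e$. By Observation~\ref{obs:heavy}, the arcs just before and just after $\bar e$ on such a cycle have almost enough slack to repair the harm. The only real danger is a path that joins two modified arcs and has almost no additional slack. This leads to the following definition.

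Let $e$ and $e'$ be heavy arcs. A \emph{link} from $e$ to $e'$ is a directed path $\bar e,a_1,\ldots,a_n,\bar e'$ with $n\geq14$ such that
\begin{equation}\label{eq:link}
s(a_i)<p\bigl(\min\{i,\ n+1-i,\ 3\}\bigr)+q^{-3}\qquad\text{for }i=1,\ldots,n.
\end{equation}

\begin{lemma}\label{lem:links}
For each heavy arc $e$, there is at most one heavy arc $e'$ with a link from $e$ to $e'$, and at most one heavy arc $e'$ with a link from $e'$ to $e$.
\end{lemma}

\begin{proof}
Consider a link $\bar e,a_1,\ldots,a_n,\bar e'$. We show that $e$ determines $e'$.

First, $e$ determines $a_1$ and $a_2$. Indeed, suppose that two links from $e$ differ for the first time at an index $i\in\{1,2\}$, where they use arcs $a$ and $b$. Then $a$ and $b$ are opposed at distance $1$, and each is opposed to $e$ at distance $i$. By Lemma~\ref{lem:slack} and \eqref{eq:link},
\[
2p(i)+p(1)\leq s(e)+s(a)+s(b)<\delta+2p(i)+2q^{-3}.
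\]
This is impossible, since $p(1)=2q^{-1}>\delta+2q^{-3}$.

Call an arc \emph{low} if its slack is less than $p(3)+q^{-3}=3q^{-3}$. As $6q^{-3}\leq p(1)$, Lemma~\ref{lem:slack} shows that at most one low arc leaves any vertex. By \eqref{eq:link}, the arcs $a_3,\ldots,a_{n-2}$ are low.

Let $x$ be the head of $a_{n-2}$. We claim that no low arc leaves $x$. The arc $a_{n-1}$ is opposed to $e'$ at distance $2$, so $s(a_{n-1})>p(2)-\delta>3q^{-3}$ and $a_{n-1}$ is not low. If another arc $b$ leaving $x$ were low, then we would have
\[
p(1)\leq s(a_{n-1})+s(b)<2q^{-2}+4q^{-3}\leq2q^{-1}=p(1),
\]
a contradiction. Hence $x$ is the vertex at which we stop if we start at the head of $a_2$ and follow low arcs for as long as possible. So $e$ determines $x$.

Finally, $\bar e'$ is the last arc of a directed path with three arcs starting at $x$. Two different heavy arcs with this property would be opposed at distance at most $5$, contrary to Observation~\ref{obs:heavy}. Thus $e$ determines $e'$.

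For the second assertion, note that we have used only Lemma~\ref{lem:slack}, and that this lemma also holds for the function $s^*(a)=s(\bar a)$. A link from $e'$ to $e$, read backwards, is a link from $\bar e$ to $\bar e'$ with respect to $s^*$. So the second assertion is the first one applied to $s^*$.
\end{proof}

\section{Construction of the coloring}\label{sec:construction}

We select the arcs to be modified using the following theorem of Haxell.

\begin{theorem}\label{thm:haxell}{\rm\cite{Hax01}}
Let $H$ be a graph of maximum degree at most $m$, where $m\geq1$, whose vertex set is partitioned into parts of size at least $2m$. Then $H$ has an independent set containing exactly one vertex of each part.
\end{theorem}

\begin{lemma}\label{lem:selection}
There is a set $S$ of heavy arcs with the following properties.
\begin{enumerate}
\item Each arc $e\in S$ has a heavy arc $e^-$ entering its tail and a heavy arc $e^+$ leaving its head.
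\item On any directed path of heavy arcs, two arcs of $S$ have at least three arcs between them.
\item Every directed path of $16$ heavy arcs contains an arc of $S$.
\item There is no link from an arc of $S$ to an arc of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{block} is the set of the four middle arcs of a directed path of six heavy arcs. Two blocks are \emph{separated} if they are disjoint and, on any directed path of heavy arcs, an arc of one and an arc of the other have at least three arcs between them. Let $\mathcal B$ be a maximal family of pairwise separated blocks.

Every directed path $b_1,\ldots,b_{16}$ of heavy arcs contains a member of $\mathcal B$. Otherwise, since the heavy arcs form disjoint paths and cycles, no member of $\mathcal B$ contains any of $b_4,\ldots,b_{13}$, and the block $\{b_7,b_8,b_9,b_{10}\}$ could be added to $\mathcal B$.

Let $H$ be the graph whose vertices are the arcs in the members of $\mathcal B$, two of them being adjacent if there is a link from one to the other. By Lemma~\ref{lem:links}, $H$ has maximum degree at most $2$. By Theorem~\ref{thm:haxell}, it has an independent set $S$ containing exactly one arc of each member of $\mathcal B$. This set has the four properties.
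\end{proof}

Fix such a set $S$. A directed path with $n$ arcs, none of them in $S$, has at least $\lfloor n/16\rfloor$ arcs which are not heavy, by property 3. Since $\delta=32\eps$, any such path $W$ satisfies
\begin{equation}\label{eq:pay}
s(W)\geq\delta\left\lfloor\frac n{16}\right\rfloor\geq 2\eps(n-15).
\end{equation}

The next claim shows that the harm done to the reverses of the arcs of $S$ is always repaired.

\begin{claim}\label{clm:backward}
Let $e,e'\in S$, possibly with $e=e'$. Suppose that a directed cycle passes consecutively through $\bar e,a_1,\ldots,a_n,\bar e'$, where $n\geq0$ and no arc of $W=(a_1,\ldots,a_n)$ is in $S$. Then
\[
s(W)\geq2\kappa+\delta+\eps(n+1).
\]
\end{claim}

\begin{proof}
We consider two cases, according to the length of $W$.

\medskip\noindent
\textbf{Case 1.} $n\leq13$.

By the girth assumption, $e\neq e'$. If $n=0$, then $e',e$ is a directed path of heavy arcs, contrary to property 2. So $n\geq1$.

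If $a_1$ is not the reverse of $e^-$, then $e^-,a_1,\ldots,a_n,\bar e'$ is a directed path. The heavy arcs $e^-$ and $e'$ are then opposed at distance $n+1\leq14$, contrary to Observation~\ref{obs:heavy}. Thus $a_1$ is the reverse of $e^-$. In the same way, $a_n$ is the reverse of $(e')^+$.

If $n\leq2$, it follows that $e',\bar a_n,\ldots,\bar a_1,e$ is a directed path of heavy arcs, again contrary to property 2. So $n\geq3$. Each of $a_1$ and $a_n$ has slack more than $2-\delta$, and $s(a_2)>p(2)-\delta$ by Observation~\ref{obs:heavy}. Since $2\kappa\leq4$ and $p(2)\geq5\delta$, we get
\[
s(W)>4+p(2)-3\delta\geq2\kappa+2\delta\geq2\kappa+\delta+\eps(n+1).
\]

\medskip\noindent
\textbf{Case 2.} $n\geq14$.

Suppose that the inequality fails. We will show that $\bar e,a_1,\ldots,a_n,\bar e'$ is a link, which contradicts property 4.

Let $D=\min\{14,\lfloor n/2\rfloor\}$, so that $7\leq D\leq14$. For each $i$, let $m_i=\min\{i,n+1-i\}$ and define
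\[
x_i=
\begin{cases}
s(a_i)-p(m_i)+\delta&\text{if }m_i\leq D,\\
s(a_i)&\text{if }m_i>D.
\end{cases}
\]
If $m_i\leq D$, then $a_i$ is opposed to $e$ or to $e'$ at distance $m_i$. So all the numbers $x_i$ are nonnegative, by Observation~\ref{obs:heavy} and Lemma~\ref{lem:slack}. Let $X$ be their sum, and let $\theta=4q^{-D}+29\delta$. As $\sum_{d=1}^Dp(d)=\kappa(1-q^{-D})$, our assumption gives
\begin{equation}\label{eq:upper}
X=s(W)-2\kappa(1-q^{-D})+2D\delta<\theta+\eps(n+1).
\end{equation}
On the other hand, the arcs with $m_i>D$ form a subpath of $W$ with at least $n-28$ arcs. By \eqref{eq:pay}, we have $X\geq2\eps(n-43)$. Together with \eqref{eq:upper}, this yields
\begin{equation}\label{eq:length}
\eps n<\theta+87\eps.
\end{equation}

If $n\geq28$, then $D=14$ and $\theta=33\delta=1056\eps$, and so $n<1143$. Thus in every case $n+2<1200$. By the girth assumption, $e\neq e'$ and $\bar e,a_1,\ldots,a_n,\bar e'$ is a directed path.

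Furthermore, \eqref{eq:upper} and \eqref{eq:length} give
\[
X<2\theta+88\eps\leq8q^{-7}+61q^{-14}<q^{-3}.
\]
Hence $x_i<q^{-3}$ for each $i$. This means that $s(a_i)<p(m_i)+q^{-3}$ if $m_i\leq D$, and that $s(a_i)<q^{-3}$ otherwise. Since $p$ is decreasing, \eqref{eq:link} holds and we have a link.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the lift
\[
f'=f-N\sum_{e\in S}\one_e,
\]
and let $s'(a)=1+\frac\eps4-f'(a)$. Call an arc \emph{forward} if it is in $S$, \emph{backward} if its reverse is in $S$, and \emph{marked} in either case. No arc is both forward and backward. We have $s'(a)=s(a)$ for unmarked arcs and, recalling that $N=2+2\kappa$,
\begin{equation}\label{eq:marked}
s'(a)\geq2+2\kappa\ \text{ if $a$ is forward},\qquad s'(a)>-2\kappa-\delta\ \text{ if $a$ is backward}.
\end{equation}

We show that every directed cycle $C$ satisfies $s'(C)\geq\eps|C|$. If $C$ has no marked arc, then by \eqref{eq:pay} any $16$ consecutive arcs of $C$ have total slack at least $\delta$. By averaging, $s'(C)=s(C)\geq\frac{\delta}{16}|C|\geq\eps|C|$.

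Suppose now that $C$ has a marked arc. Let $b$ be a marked arc of $C$ and let $b'$ be the next one along $C$, where $b'=b$ if there is only one. Let $W$ be the sequence of the $n\geq0$ arcs between them. It suffices to prove that
\begin{equation}\label{eq:segment}
\tfrac12s'(b)+s(W)+\tfrac12s'(b')\geq\eps(n+1),
\end{equation}
because the sum of these inequalities over all choices of $b$ is $s'(C)\geq\eps|C|$.

If both $b$ and $b'$ are backward, then \eqref{eq:segment} follows from \eqref{eq:marked} and Claim~\ref{clm:backward}. Otherwise, \eqref{eq:marked} gives
\[
\tfrac12s'(b)+\tfrac12s'(b')\geq1-\tfrac\delta2\geq16\eps.
\]
Moreover $s(W)\geq\eps(n-15)$, by \eqref{eq:pay} if $n\geq15$, and because slacks are nonnegative if $n<15$. So \eqref{eq:segment} holds in this case too.

We have proved that $f'(C)\leq(1-\frac34\eps)|C|$ for every directed cycle $C$. By Lemma~\ref{lem:duality}, and since $\frac N2=1+\kappa$,
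\[
\chi_c(G,\sigma)\leq\frac{\Delta\kappa}{\kappa+\frac34\eps}=\Delta-\frac{\frac34\Delta}{\kappa+\frac34\eps}\,\eps\leq\Delta-\eps.
\]
The last inequality holds because $\frac34\Delta\geq\frac94\geq\kappa+\frac34\eps$.
\end{proof}

Taking $\Delta=3$ answers the question stated in the introduction.

\begin{corollary}\label{cor:cubic}
Every subcubic graph, and more generally every subcubic signed graph, of girth at least $1200$ has a circular $(3-2^{-19})$-coloring.
\end{corollary}

For graphs of maximum degree $4$, Theorem~\ref{thm:main} likewise gives a bound below $4$, and we know of no earlier one. For unsigned graphs of large girth with $\Delta\geq5$, the bound $\frac\Delta2+2$ of Kostochka on the chromatic number is stronger (see \cite{JT95}).

\section{Application to homomorphisms to cycles}\label{sec:cycles}

To \emph{switch} at a vertex is to change the signs of the edges incident to it. We write $(G,\sigma)\to(H,\pi)$ if, after switching at some vertices of $G$, there is a homomorphism of $G$ to $H$ which preserves the signs of the edges. The negative cycle $C_{-\ell}$ has vertices $0,1,\ldots,\ell-1$ in cyclic order, and its only negative edge joins $\ell-1$ to $0$. As in \cite{NPW21}, let $T_k(G,\sigma)$ be the signed graph obtained by replacing each edge $uv$ with a path of length $k$ whose signs have product $-\sigma(uv)$.

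If $k$ and $\ell$ are odd, then $T_k(G,+)$ and $C_{-\ell}$ can both be switched so that all edges are negative. In this case $T_k(G,+)\to C_{-\ell}$ says that the graph obtained by replacing each edge of $G$ with a path of length $k$ maps to $C_\ell$. The Pentagon problem therefore asks whether $T_1(G,+)\to C_{-5}$ for cubic graphs $G$ of large girth. It is the case $k=1$ of the question whether $T_k(G,+)\to C_{-(3k+2)}$, which we can now answer for all large $k$.

\begin{theorem}\label{thm:cycles}
Let $G$ be a subcubic graph of girth at least $1200$ and let $k\geq2^{19}$. Then $T_k(G,+)\to C_{-(3k+2)}$. If $k$ is even, then $T_k(G,\sigma)\to C_{-(3k+2)}$ for every signature $\sigma$.
\end{theorem}

\begin{proof}
Let $\ell=3k+2$, and assume that $k$ is even or that all edges are positive. Since $\frac{\ell}{k+1}=3-\frac1{k+1}\geq3-2^{-19}$, Corollary~\ref{cor:cubic} gives a circular $\frac{\ell}{k+1}$-coloring of $(G,\sigma)$. Multiplying it by $k+1$, we get a mapping $\phi:V(G)\to\R/\ell\Z$. Modulo $\ell$, the difference $\phi(v)-\phi(u)$ lies in $[k+1,2k+1]$ if $uv$ is positive, and in $[-\frac k2,\frac k2]$ if $uv$ is negative. The ends of these intervals are integers, so the same is true of $\lfloor\phi\rfloor$.

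Let $c=2\lfloor\phi\rfloor$, a mapping to $\Z_{2\ell}$. For each edge $uv$ there is $j\in\{-k,-k+2,\ldots,k\}$ such that $c(v)-c(u)$ is $\ell+j$ if $uv$ is positive, and is $j$ if $uv$ is negative. Each such $j$ is a sum of $k$ terms equal to $\pm1$. Thus $c$ extends to $T_k(G,\sigma)$ in such a way that its difference is $\pm1$ on each positive edge and $\ell\pm1$ on each negative edge.

Now switch at each vertex $v$ with $c(v)\in\{\ell,\ldots,2\ell-1\}$, and map each vertex $v$ to $c(v)$ modulo $\ell$. Every edge is mapped to an edge of $C_{-\ell}$, and after the switching it is negative exactly when its image joins $\ell-1$ to $0$.
\end{proof}

We have not optimized the constants in Theorem~\ref{thm:main}, but we do not expect the present argument to come close to $\frac52$. Together with the result of Hatami~\cite{Ha05}, Corollary~\ref{cor:cubic} shows that the supremum of $\chi_c$ over cubic graphs of girth at least $g$ tends to a limit in the interval $[\frac73,\,3-2^{-19}]$ as $g$ grows. The Pentagon problem would place this limit in $[\frac73,\frac52]$. A natural intermediate goal is the case $k=2$ of Theorem~\ref{thm:cycles}.

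\begin{question}
Is there an integer $g$ such that $T_2(G,\sigma)\to C_{-8}$ for every subcubic signed graph $(G,\sigma)$ of girth at least $g$?
\end{question}

Finally, the girth $1200$ is needed in our proof only to exclude a link which closes up into a cycle, and a much smaller girth should suffice. It would be interesting to determine the least $g$ such that every subcubic graph of girth at least $g$ has circular chromatic number smaller than $3$. The Petersen graph shows that $g\geq6$.

\end{document}
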